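# Positive factorisations and Nikishin systems: Stieltjes' theorem for all simple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Stieltjes' theorem on continued fractions with positive coefficients to every simple Lie group. Each nonzero dominant element of the coroot lattice defines a continued fraction, built from the Chevalley generators of the loop group. For finite fractions, we show that positive coefficients correspond bijectively to families of positive discrete measures, one for each node of the Dynkin diagram, coupled as in a Nikishin system. We then characterise the limits of these systems intrinsically, as Stieltjes functions with values in a unipotent group. Our main theorem states that a formal series has an infinite fraction with positive coefficients if and only if it is the asymptotic expansion of such a function whose measures all have infinite support. Convergence theorems of Markov and Carleman type follow. As a case study, we treat bidiagonal factorisations of Hessenberg matrices and their symplectic, orthogonal and exceptional analogues.

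**Contents.** 1. Introduction and motivation. 2. Background. 3. Finite factorisations and discrete Nikishin systems. 4. Stieltjes functions with values in a unipotent group. 5. Infinite factorisations and the moment problem. 6. Case study: abelian unipotent radicals.

## 1. Introduction and motivation

We study products
$$x_{i_0}(t_0)\,x_{i_1}(t_1)\,x_{i_2}(t_2)\cdots\tag{1.1}$$
of elementary factors in the loop group of a simple Lie group $G$, and ask which functions they represent when all $t_m$ are positive. For $G=SL_{r+1}$ the factors are $x_i(t)=1+tE_{i,i+1}$, $1\le i\le r$, and $x_0(t)=1+tzE_{r+1,1}$.

When $r=1$, the product encodes the fraction $1/(t_0z+1/(t_1+1/(t_2z+\cdots)))$. Stieltjes [20] proved that the fractions with positive coefficients are exactly the expansions of $\int d\sigma(x)/(x+z)$, where $\sigma$ is a positive measure on $[0,\infty)$ with finite moments and infinite support.

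For general $r$, with the letters in cyclic order, (1.1) encodes a factorisation $\mathrm H=\mathrm L_1\cdots\mathrm L_r\mathrm U$ of the recurrence matrix of multiple orthogonal polynomials. Branquinho, Díaz, Foulquié-Moreno, Lima and Mañas [4] determine when this factorisation exists. They express its positivity by determinantal inequalities, which reduce to Stieltjes' Hankel conditions when $r=1$. This raises the question of a description by measures.

Positive factorisations are known to produce positive measures [2, 5, 15, 17], and they have been linked to Nikishin systems [16] under additional hypotheses. A formal link for summable perturbations of constant coefficients appears in [3]. Delvaux and López García [6] obtain Nikishin systems for a class of periodic coefficients, and use total positivity to place generalised eigenvalues on alternating rays. In the other direction, Nikishin systems on stars have positive recurrence coefficients [13]. Systems of Markov functions indexed by trees were introduced in [10].

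For general $G$, products with positive parameters belong to Lusztig's theory of total positivity [14], developed for loop groups of type A in [12]. In [7], certain affine Richardson varieties are identified, over $\mathbb C$, with spaces of rational maps to the flag variety. Poles and residues are generic coordinates on these spaces. The case $SL_2$ is tied to Hankel determinants in [7, 9]. We know of no earlier description of the positive part in these coordinates for general $G$, nor of a corresponding moment problem.

Our goal is to prove Stieltjes' theorem for all $G$. In Section 3, we match finite positive products with discrete Nikishin systems on the Dynkin diagram (Theorem 3.1). In Section 4, we characterise the limits of these systems (Theorem 4.1). Section 5 contains the main result, Theorem 5.1, and the convergence theorems. In Section 6, we make the results explicit in several cases, including that of [4].

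## 2. Background

### 2.1. Simple groups and the Gauss factorisation

Let $G$ be a simply connected simple complex Lie group, with Chevalley generators $e_a,f_a$, $a\in I$, and the real structure that they define. The elements $x_a(t)=\exp(te_a)$ and $y_a(t)=\exp(tf_a)$ generate unipotent groups $U$ and $U^-$. For $t\ge0$ they generate monoids $U_{\ge0}$ and $U^-_{\ge0}$. The elements of $U^-_{\ge0}$ in any neighbourhood of $1$ are Zariski dense in $U^-$.

We write $T$ for the maximal torus, $B^-=TU^-$, and $o$ for the base point of $G/B^-$. The simple roots are $\alpha_a$, the fundamental weights are $\omega_a$, and the highest root is $\theta$. Norms and series expansions are taken in a fixed faithful representation.

Let $V_a$ be the irreducible module with lowest weight $-\omega_a$ and lowest vector $v_a$. Put $v_a^+=e_av_a$, and let $\xi_a,\xi_a^+$ be the coordinates along these two weight vectors. For $g\in G$, define
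$$Q_a=\xi_a(gv_a),\quad P_a=\xi_a^+(gv_a),\quad Q_a^+=\xi_a(gv_a^+),\quad P_a^+=\xi_a^+(gv_a^+),\quad m_a=P_a/Q_a .$$
The factorisation $g=Nhn$, with $N\in U$, $h\in T$, $n\in U^-$, exists exactly when all $Q_a(g)\neq0$. We call $[g]=N$ the *Gauss factor* of $g$, and $Nv_a=gv_a/Q_a(g)$ the *columns* of $N$. The value $m_a(g)$ depends only on $g\cdot o$. For $u\in U$ we have $Q_a(ug)=Q_a(g)$ and $m_a(ug)=m_a(u)+m_a(g)$.

Right multiplication by $x_b(s)$ adds $sQ_b^+$ to $Q_b$ and $sP_b^+$ to $P_b$. It does not change $Q_a,P_a$ for $a\ne b$. Moreover,
$$Q_a(y_b(s)g)=Q_a(g)+\delta_{ab}\,sP_a(g),\qquad P_a(y_a(s)g)=P_a(g),\tag{2.1}$$
$$Q_aP_a^+-P_aQ_a^+=\Pi_a:=\prod_{b\ne a}Q_b^{-\langle\alpha_a,\alpha_b^\vee\rangle}.\tag{2.2}$$
The last identity is [8, Thm. 1.17]. We always quote [8] after the involution exchanging $x_a$ and $y_a$.

Put $\dot s_b=x_b(-1)y_b(1)x_b(-1)$. For a reduced word $w=s_{b_1}\cdots s_{b_p}$, let $n_w=\dot s_{b_p}\cdots\dot s_{b_1}$ and $\Delta_{w,a}(g)=Q_a(n_wg)$. If $ws_a>w$, then $\Delta_{ws_a,a}(g)=P_a(n_wg)$, and $\Delta_{ws_a,c}=\Delta_{w,c}$ for $c\ne a$. If $s_bw>w$, a computation in $SL_2$ gives
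$$\Delta_{s_bw,a}(g)=\lim_{\tau\to+\infty}\tau^{-\langle w\omega_a,\alpha_b^\vee\rangle}\,\Delta_{w,a}(y_b(\tau)g).\tag{2.3}$$
We will use the following consequence of [8, Thm. 1.11]:
$$u\in U\cap B^-wB^-\ \text{ and }\ \Delta_{v,a}(u)>0\text{ for all }v\le w,\ a\in I\quad\Longrightarrow\quad u\in U_{\ge0}.\tag{2.4}$$

For $J\subset I$, let $U_J$ be generated by the root subgroups of the positive roots that involve some $\alpha_a$ with $a\in J$. Every $N\in U$ is uniquely $N_JN'$, where $N_J\in U_J$ and $N'$ lies in the group generated by the $x_b$ with $b\notin J$. The factor $N_J$ is a polynomial function of the columns $Nv_a=N_Jv_a$, $a\in J$. Indeed, the orbit map of $U_J$ on $\prod_{a\in J}V_a$ is injective, and orbits of unipotent groups are closed.

### 2.2. Loop groups and continued fractions

Choose signs $\varepsilon_a=\pm1$ that are opposite on adjacent nodes. They split $I$ into $I_+$ and $I_-$. Put $\Gamma_a=-\varepsilon_a(0,\infty)$.

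Descending from $\theta$ by simple reflections, we obtain long roots $\gamma_0=\alpha_{b_0},\gamma_1,\dots,\gamma_k=\theta$ with $\gamma_j=s_{b_j}\gamma_{j-1}$ and $\langle\alpha_{b_j},\gamma_j^\vee\rangle=1$. Thus $\gamma_j^\vee=\gamma_{j-1}^\vee+\alpha_{b_j}^\vee$. Normalise real root vectors $E_j$ of weight $-\gamma_j$ by
$$E_0=\varepsilon_{b_0}f_{b_0},\qquad \mathrm{Ad}(x_{b_j}(-\tau))E_j=\tau^{d_j}E_{j-1}+O(\tau^{d_j-1}),\quad d_j=\langle\gamma_j,\alpha_{b_j}^\vee\rangle .\tag{2.5}$$
The affine generator is $x_0(t)=\exp(tzE_k)$. A *positive loop* is a finite product (1.1) with letters in $I\cup\{0\}$ and positive parameters.

Let $\mathcal O=\mathbb C[[z^{-1}]]$, and let $\mathcal U$ be the group of $U$-valued series $1+O(z^{-1})$. The Iwahori subgroup is $\mathcal I=\{g\in G(\mathcal O):g(\infty)\in B^-\}=\mathcal U\,B^-(\mathcal O)$. We use the following standard facts [11].

- The double cosets of $\mathcal I$ in $G(\mathbb C((z^{-1})))$ are indexed by the affine Weyl group and multiply as in a Tits system.
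- We have $x_i(t)\in\mathcal Is_i\mathcal I$ for $t\ne0$.
- For $\lambda$ dominant in the coroot lattice, the class $w_\lambda$ of $z^{-\lambda}$ has length $2\sum_a\lambda_a$, where $\lambda_a=\langle\omega_a,\lambda\rangle$.

If $\lambda\ne0$, then all $\lambda_a\ge1$. Since $w_{\theta^\vee}=s_0s_\theta$, the word
$$(0,b_k,\dots,b_1,b_0,b_1,\dots,b_k)\tag{2.6}$$
is reduced for $w_{\theta^\vee}$. It contains every letter.

**Lemma 2.1.** *Let $X$ be a product over a reduced word of $w_\lambda$, with nonzero parameters.*

1. *$X\in\mathcal Iz^{-\lambda}\mathcal I=\mathcal Uz^{-\lambda}B^-(\mathcal O)$. Hence $[X](\infty)=1$ and $\deg Q_a(X)=\lambda_a$.*
2. *The coset $X\mathcal I$ determines the parameters.*
3. *If $Y\in\mathcal Iz^{-\mu}\mathcal I$, with $\mu$ dominant or zero, then $X\mathcal I=[XY]z^{-\lambda}\mathcal I$.*

*Proof.* The inclusions $z^{-\lambda}\mathcal Uz^\lambda\subset\mathcal U$ and $z^\lambda B^-(\mathcal O)z^{-\lambda}\subset B^-(\mathcal O)$ give (1).

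Suppose that $X\mathcal I=X'\mathcal I$ but $t_0\ne t_0'$. Multiplication by $x_{i_0}(-t_0')$ leaves $X$ in the cell of $w_\lambda$ and moves $X'$ to a shorter cell, which is impossible. Induction gives (2).

Finally, if $X=[X]z^{-\lambda}b$, then $[XY]=[X]\,z^{-\lambda}[bY]z^\lambda$ with $[bY]\in\mathcal U$. This gives (3). ∎

From now on, fix a dominant $\lambda\neq0$ and a reduced word of $w_\lambda$, of length $\ell$. Put
$$J=\{a\in I:\langle\alpha_a,\lambda\rangle>0\}.$$
Every nonempty subset of $I$ arises in this way. Conjugation by $z^{n\lambda}$ shows that, for $A\in\mathcal U$, the coset $Az^{-n\lambda}\mathcal I$ determines $A_J$ modulo $z^{-n-1}$. It also shows that the coset is determined by $A_J$ modulo $z^{-n\langle\theta,\lambda\rangle-1}$.

Repeat the word periodically. For nonzero real $t_0,t_1,\dots$, let $X_n$ be the product of the first $n\ell$ factors of (1.1). By Lemma 2.1(3), the series $[X_n]_J$ converge formally to the unique real $U_J$-valued series $\Phi=1+O(z^{-1})$ such that
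$$X_n\mathcal I=\Phi z^{-n\lambda}\mathcal I\quad\text{for all }n.\tag{2.7}$$
We say that $\Phi$ *has the continued fraction* $(t_m)$, with *convergents* $[X_n]$. We have $[X_n]_J=\Phi+O(z^{-n-1})$, and $\Phi$ determines $(t_m)$.

### 2.3. Stieltjes functions and Nikishin functions

Let $\Omega=\mathbb C\setminus\mathbb R$. Limits of functions on $\Omega$ are always locally uniform. Let $\mathcal S_a$ be the class of functions
$$c+\int_{[0,\infty)}\frac{d\sigma(x)}{x+\varepsilon_az},\qquad c\ge0,\quad\sigma\ge0,\quad\int\frac{d\sigma(x)}{1+x}<\infty .$$
This class is closed under limits, and every subfamily that is bounded at $z=\varepsilon_a$ is normal. A nonzero $S\in\mathcal S_a$ has no zeros outside $\overline\Gamma_a$, and $1/(\varepsilon_azS)\in\mathcal S_a$. See [19, Chs. 2 and 7].

We call $f$ *moderate* if $|f(z)|\le C\big((1+|z|^2)/|\mathrm{Im}\,z|\big)^C$ on $\Omega$ for some $C$. Nonzero members of $\mathcal S_a$ and their reciprocals are moderate. A moderate function that is meromorphic on $\mathbb C^*$, with finitely many poles, is rational. To see this, clear the poles and apply the mean value inequality for $\log|f|$ on the circle of centre $z$ and radius $|z|/2$. This gives polynomial growth at $0$ and $\infty$.

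Suppose that $N$ is $U$-valued and that each column $Nv_a$ is holomorphic outside $\overline\Gamma_a$. The $x_a$ with the same sign commute, so Section 2.1 gives
$$N=N_{I_\mp}\prod_{a\in I_\pm}x_a(m_a(N)),\qquad N_{I_\mp}\text{ holomorphic on }\mp(0,\infty).\tag{2.8}$$

**Lemma 2.2.** *Let $K\subset\mathbb C$ be compact, with neighbourhood $W$. A holomorphic $g:W\setminus K\to U$ is uniquely $g_{\rm in}g_{\rm out}$, where $g_{\rm in}$ is holomorphic on $W$, and $g_{\rm out}$ is holomorphic outside $K$ with $g_{\rm out}(\infty)=1$. The factors depend continuously on $g$. If $K$ is finite and $g$ has poles of bounded order, then $g_{\rm out}$ is rational and depends polynomially on finitely many Laurent coefficients of $g$. The same holds for $U_J$, and for the reverse order of the factors.*

*Proof.* For an abelian group, this is Cauchy's additive decomposition. Apply it successively to the quotients of the descending central series. ∎

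A *system* $\sigma=(\sigma_a)_{a\in I}$ consists of real measures with compact supports in $(0,\infty)$. Its *Nikishin function* $N_\sigma$ is the $U$-valued function, holomorphic outside the sets $-\varepsilon_a\,\mathrm{supp}\,\sigma_a$, such that for all $a$
$$N_\sigma(\infty)=1,\qquad m_a(N_\sigma)=\hat\sigma_a:=\int\frac{d\sigma_a(x)}{x+\varepsilon_az},\qquad N_\sigma v_a\text{ is holomorphic outside }\Gamma_a .$$
Uniqueness follows from (2.8) and Liouville's theorem. For existence, put $p_\pm=\prod_{a\in I_\pm}x_a(\hat\sigma_a)$, split $p_+p_-^{-1}$ along the singularities of $p_+$, and take $N_\sigma=(p_+p_-^{-1})_{\rm out}\,p_-$. In particular, $N_\sigma$ is continuous under weak convergence of systems supported in a fixed compact set.

## 3. Finite factorisations and discrete Nikishin systems

Let $\mathcal A_\lambda$ be the set of positive systems in which $\sigma_a$ consists of exactly $\lambda_a$ atoms. It is a connected manifold of dimension $\ell$. Write $X(t)=x_{i_0}(t_0)\cdots x_{i_{\ell-1}}(t_{\ell-1})$.

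**Theorem 3.1.** *For each $t\in\mathbb R_{>0}^\ell$ there is a unique $\sigma\in\mathcal A_\lambda$ with $[X(t)]=N_\sigma$. The map $t\mapsto\sigma$ is a homeomorphism from $\mathbb R_{>0}^\ell$ onto $\mathcal A_\lambda$.*

The proof follows the principle, due to Lusztig [14] and Rietsch [18], that a positive cell is a connected component of a real variety. The main work is to find one positive loop with the required poles and residues.

Call a real polynomial loop $X$ with $X(0)\in U$ *admissible* if, for each $a$, all zeros of $Q_a$ lie in $\Gamma_a$ and $m_a\in\mathcal S_a$. In that case $\Pi_a$ has no zeros in $\Gamma_a$, so $P_a$ and $Q_a$ are coprime by (2.2). Hence the zeros of $Q_a$ are simple, and the residues of $m_a$ there have sign $\varepsilon_a$.

It follows that admissibility is an open condition among loops with fixed degrees $\deg Q_a$ and with $m_a(\infty)=0$. It is also preserved by limits of loops of bounded degree, because $Q_a(0)=1$. We need two auxiliary results.

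**Lemma 3.2.** *For $0\le j\le k$ there is a product $u$ over the word $(b_j,\dots,b_0,\dots,b_j)$, with positive parameters, such that $\exp(zE_j)u$ is admissible.*

*Proof.* Write $\gamma=\gamma_j$ and $\nu_c=\langle\omega_c,\gamma^\vee\rangle$. We first show that, for all positive parameters,
$$\deg Q_c=\nu_c,\qquad m_c(\infty)=0.\tag{3.1}$$
The word is reduced for $s_\gamma$. So $u\in n\,s_\gamma B^-$, where $n$ is a product of root elements for roots $-\beta<0$ with $\langle\beta,\gamma^\vee\rangle>0$. As $\gamma$ is long, $\beta+\gamma$ is not a root, and $n$ commutes with $E_j$.

The vector $\exp(zE_j)s_\gamma v_c$ has degree $\nu_c$, and its leading coefficient is a nonzero multiple of $v_c$. Since $nv_c=v_c$, (3.1) follows.

We now use induction on $j$. For $j=0$, the loop $y_{b_0}(\varepsilon_{b_0}z)x_{b_0}(1)$ is admissible. Indeed, $m_{b_0}=1/Q_{b_0}=1/(1+\varepsilon_{b_0}z)$, while $Q_c=1$ and $m_c=0$ at the other nodes.

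Let $X'=\exp(zE_{j-1})u'$ be admissible. Put $b=b_j$ and
$$X_{\tau,s}=\exp(\tau^{-d_j}zE_j)\,x_b(\tau)\,u'\,x_b(s).$$
Rescaling $z$ by a positive constant preserves admissibility, so it suffices to find an admissible $X_{\tau,s}$. By (2.5), $x_b(-\tau)X_{\tau,s}\to X'$ as $\tau\to\infty$ and $s\to0^+$. Take $\tau$ large and $s$ small.

At a node $c\ne b$ the degree has not changed, so the conditions at $c$ hold. At the node $b$, there are $\nu_b-1$ zeros of $Q_b$ close to those for $X'$, and the corresponding residues are close to those for $X'$. There is one further real zero $z_*$, which is large. Let $c_*$ be the residue of $m_b$ there.

By (3.1), $m_b$ is the sum of its principal parts. Evaluating at $0$, where $m_b=\tau+m_b(u')+s$, gives
$$-c_*/z_*=\tau+o(1)>0 .$$
It remains to show that $c_*$ has sign $\varepsilon_b$, for then $z_*\in\Gamma_b$.

Fix $\tau$ and vary $s$. The coefficient of $z^{\nu_b}$ in $Q_b$ is affine in $s$. It is proportional to the component of weight $-s_\gamma\omega_b$ of $x_b(\tau)u'x_b(s)v_b$. For $s=0$, the product lies in $B^-s_\gamma s_bB^-$, so all weights of this vector are at most
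$$-s_\gamma s_b\omega_b=-s_\gamma\omega_b-(\gamma-\alpha_b).$$
The coefficient therefore equals $sL$, where $L\ne0$ by (3.1).

The polynomial $\Pi_b$ does not depend on $s$. Its degree is $2\nu_b-\langle\alpha_b,\gamma^\vee\rangle=2\nu_b-1$, which is odd. It is a product of factors $1-\varepsilon_bz/x$ with $x>0$, so its leading coefficient $\kappa$ has sign $-\varepsilon_b$. By (2.2),
$$m_b(X_{\tau,s})-m_b(X_{\tau,s'})=\frac{(s-s')\,\Pi_b}{Q_b(X_{\tau,s})\,Q_b(X_{\tau,s'})}.$$
Comparing coefficients of $z^{-1}$, the sum of the residues of $m_b(X_{\tau,s})$ is a constant minus $\kappa/(L^2s)$. The other $\nu_b-1$ residues stay bounded. Hence $\varepsilon_bc_*\to+\infty$ as $s\to0^+$. ∎

**Lemma 3.3.** *Every positive loop is admissible.*

*Proof.* Let $\mathcal T_n$ be the set of positive loops over the word (2.6) repeated $n$ times. It is connected. By Lemma 2.1(1), admissibility is open and closed on it. Thus one admissible element makes all of $\mathcal T_n$ admissible, and Lemma 3.2 settles $n=1$.

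Let $X\in\mathcal T_n$ and $Y\in\mathcal T_1$ be admissible. Put $Z_\eta(z)=Y(\eta z)X(z)\in\mathcal T_{n+1}$. As $\eta\to0^+$,
$$Z_\eta(z)\to Y(0)X(z),\qquad \frac{Z_\eta(z/\eta)v_a}{Q_a(X(z/\eta))}\to Y(z)v_a\quad(z\ne0).$$
So $Q_a(Z_\eta)$ has a simple real zero near each zero of $Q_a(X)$. On the scale $1/\eta$, it also has one near each zero of $Q_a(Y)$. The residues of $m_a$ at these points have sign $\varepsilon_a$. These zeros exhaust the degree, so $Z_\eta$ is admissible for small $\eta$.

Finally, (2.6) contains every letter, so every positive loop is a limit of elements of some $\mathcal T_n$. ∎

*Proof of Theorem 3.1.* By Lemmas 2.1 and 3.3, $m_a(X(t))=\hat\sigma_a$ for a unique $\sigma\in\mathcal A_\lambda$. The columns $X(t)v_a/Q_a$ are holomorphic outside $\Gamma_a$, so $[X(t)]=N_\sigma$. The map $t\mapsto\sigma$ is continuous, and it is injective by Lemma 2.1. By invariance of domain, it is a homeomorphism onto an open set. It remains to show that this set is closed in $\mathcal A_\lambda$.

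We recover $X=N_\sigma hn$ from $\sigma$. The polynomials $Q_a$, and hence $h$, are determined by the atoms. Let $\top$ be the anti-automorphism that fixes $T$ and exchanges $x_a(t)$ with $y_a(t)$. Then $n^\top=[X^\top]$ is regular at $\infty$, equals $1$ at $0$, and has columns $X^\top v_a/Q_a$.

If $m_a(X)$ has residue $c$ at a zero $\zeta$ of $Q_a$, then by (2.2) the function $m_a(n^\top)=Q_a^+/Q_a$ has residue
$$-\Pi_a(\zeta)\big/\big(c\,Q_a'(\zeta)^2\big).$$
This formula defines a real system $\sigma^*$, continuously on all of $\mathcal A_\lambda$, and $n^\top=N_{\sigma^*}(0)^{-1}N_{\sigma^*}$.

Suppose now that the images of $t^{(p)}$ converge to $\sigma\in\mathcal A_\lambda$. By the above, the loops $X(t^{(p)})$ converge uniformly near $z=0$. The parameters with letter $a\in I$ sum to $m_a(X(0))$. Those with letter $0$ sum to the $E_k$-component of $X(0)^{-1}\frac{dX}{dz}(0)$. Hence all parameters are bounded, and a subsequence converges to some $t\in\mathbb R_{\ge0}^\ell$.

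In the limit, $z^\lambda N_\sigma^{-1}X(t)\in\mathcal I$. So $X(t)$ lies in a cell of length $\ell$, and no $t_m$ vanishes. Thus $\sigma$ is the image of $t$. ∎

## 4. Stieltjes functions with values in a unipotent group

Let $\mathcal S(U)$ be the class of holomorphic functions $N:\Omega\to U$ such that
$$m_a(gN)\in\mathcal S_a\qquad\text{for all }a\in I,\ g\in U^-_{\ge0}.$$
The measures of the functions $m_a(N)$ are the *generating measures* of $N$. For $SL_2$, this is the classical Stieltjes class.

The denominators in this definition never vanish. Indeed, if $g_j=y_{c_j}(s_j)\cdots y_{c_1}(s_1)$, then (2.1) gives
$$\xi_a(g_pNv_a)=\prod_{j\le p,\ c_j=a}\big(1+s_j\,m_a(g_{j-1}N)\big).\tag{4.1}$$

**Theorem 4.1.** *For a holomorphic function $N:\Omega\to U$, the following conditions are equivalent:*

- *(a) $N\in\mathcal S(U)$;*
- *(b) $N$ is a limit of Nikishin functions of finitely supported positive systems;*
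- *(c) $N$ is a limit of Gauss factors of positive loops.*

We first collect the properties of $\mathcal S(U)$ that the proof requires.

**Lemma 4.2.** *Let $N\in\mathcal S(U)$.*

1. *Each column $Nv_a$ is moderate, extends holomorphically outside $\overline\Gamma_a$, and is real on $\mathbb R\setminus\overline\Gamma_a$. In particular, (2.8) holds.*
2. *$[gN]\in\mathcal S(U)$ for $g\in U^-_{\ge0}$, and $\mathcal S(U)$ is closed under limits.*
3. *If $ws_a>w$ and $\Delta_{w,a}(N)\not\equiv0$, then $\Delta_{ws_a,a}(N)/\Delta_{w,a}(N)\in\mathcal S_a$.*
4. *For $N_n\in\mathcal S(U)$, a subsequence of the curves $N_n\cdot o$ converges on $\Omega$ to a curve in $G/B^-$.*
5. *If $N$ is constant, it lies in the closure of $U_{\ge0}$.*

*Proof.* (1) By Zariski density, the covectors $\xi_a\circ g$, $g\in U^-_{\ge0}$, span $V_a^*$. Now use (4.1).

(2) The first claim is immediate. For the second, use induction on the number of factors of $g$. Formula (4.1) shows that the limiting denominators do not vanish.

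(3) Use induction on the length of $w=s_bw'$, the case $w=1$ being the definition. Apply the hypothesis for $w'$ to $[y_b(\tau)N]$, and pass to the limit with (2.3).

(4) Divide each factor of (4.1) by its value at $z=\varepsilon_a$. The normalised factors form a normal family whose limits have no zeros. Take a basis of covectors $\xi_a\circ g$, and divide $N_nv_a$ by the largest of its coordinates at $z=\varepsilon_a$. A subsequence then converges to a vector function with no zeros. Finally, $G/B^-$ is closed in $\prod_a\mathbb P(V_a)$.

(5) Let $N\in B^-wB^-$. For $v\le w$, the function $\Delta_{v,a}$ does not vanish identically on the Schubert cell $U^-N\cdot o$. So there are $g\in U^-_{\ge0}$ arbitrarily close to $1$ for which all these numbers $\Delta_{v,a}([gN])$ are nonzero. They are nonnegative by (4.1) and (2.3). Hence $[gN]\in U_{\ge0}$ by (2.4). ∎

*Proof of Theorem 4.1.* By adding small atoms, we can move a finitely supported positive system into $\mathcal A_\beta$ for some large dominant $\beta$. Conversely, each positive loop is a limit of elements of some $\mathcal T_n$. So (b) and (c) are equivalent by Theorem 3.1.

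The element $y_b(s)$ commutes with $x_i(t)$ for $i\ne b$, including $i=0$, and
$$y_b(s)x_b(t)=x_b\Big(\frac t{1+st}\Big)\,\alpha_b^\vee\Big(\frac1{1+st}\Big)\,y_b\Big(\frac s{1+st}\Big).\tag{4.2}$$
Hence, for $g\in U^-_{\ge0}$ and a positive loop $X$, we have $gX\in X'B^-$, where $X'$ is a positive loop over the same word. Lemma 3.3 gives $[X]\in\mathcal S(U)$. Thus (c) implies (a).

Assume (a). Call $N$ *bounded* if every $m_a(gN)$ is bounded on $\varepsilon_a(0,\infty)$. We first reduce to this case. Choose $x_j\to0^+$ such that the lines spanned by $N(\varepsilon_ax_j)v_a$ converge, say to $\mathbb Cv_a^*$. Choose $g_0\in U^-_{\ge0}$ close to $1$ with $\xi_a(g_0v_a^*)\ne0$ for all $a$.

The $a$-th column of $[g_0N]$ is then bounded along $\varepsilon_ax_j$. So is every $m_a(g[g_0N])$, because its denominator (4.1) is at least $1$ there. By monotonicity of Stieltjes functions, $[g_0N]$ is bounded. Since $g_0$ can be taken arbitrarily close to $1$, we may assume that $N$ is bounded.

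By (4.1), $N$ is then bounded on the imaginary axis and has a limit $u$ at $i\infty$. The constant $u$ belongs to $\mathcal S(U)$, and hence to $\overline{U_{\ge0}}$. Write $m_a(N)=m_a(u)+\hat\sigma_a$, so that $\int d\sigma_a/x<\infty$.

Choose finitely supported positive systems $\sigma^{(n)}$ such that $\hat\sigma_a^{(n)}\to\hat\sigma_a$ and $\hat\sigma_a^{(n)}(0)$ is bounded. Let $N_n$ be their Nikishin functions. By Theorem 3.1 and continuity, $N_n(0)\in\overline{U_{\ge0}}$. Every $u'\in\overline{U_{\ge0}}$ satisfies
$$\|u'-1\|\le\exp\Big(C\sum_am_a(u')\Big)-1.\tag{4.3}$$
So $N_n(0)$ is bounded, and so is $m_a(gN_n)(0)$ for each $g$. By (4.1), a subsequence converges to a bounded $N'\in\mathcal S(U)$ with $m_a(N')=\hat\sigma_a$. Lemma 4.2(5) and (4.3) give $N'(i\infty)=1$.

By (2.8), the moderate function $N(N')^{-1}$ is holomorphic on $\mathbb C^*$. It is therefore a Laurent polynomial. It is bounded on the imaginary axis, so it is the constant $u$. Thus $N=uN'$, which satisfies (c). ∎

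Let $\mathcal C$ be the set of curves $\varphi:\Omega\to G/B^-$ that are limits of curves $X\cdot o$, with $X$ a positive loop. It is stable under $U^-_{\ge0}$. If no $Q_a$ vanishes identically on $\varphi$, then Hurwitz's theorem shows that $\varphi=N\cdot o$ with $N\in\mathcal S(U)$. We then call $\varphi$ *$U$-valued*. By Zariski density, every $\varphi\in\mathcal C$ has a $U$-valued translate $g\varphi$ with $g\in U^-_{\ge0}$.

We call $\varphi$ *irrational* if none of its components $\Omega\to\mathbb P(V_a)$ is a rational map. This property is invariant under multiplication by polynomial loops.

**Lemma 4.3.**

1. *For $N\in\mathcal S(U)$, the curve $N\cdot o$ is irrational if and only if all generating measures have infinite support.*
2. *An irrational $\varphi\in\mathcal C$ is $U$-valued, and no $\Delta_{w,a}$ vanishes identically on it.*
3. *If $i\in I\cup\{0\}$ and $x_i(t)\psi\in\mathcal C$ for all real $t$, then $\psi$ is not irrational.*

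*Proof.* (1) The measure of $m_a(N)$ has finite support exactly when $m_a(N)$ is rational. In that case (2.8) shows that the moderate function $Nv_a$ is meromorphic on $\mathbb C^*$ with finitely many poles, so it is rational. Conversely, $m_a(N)$ is a coordinate of $Nv_a$.

(2) Suppose that $\varphi$ is not $U$-valued. Then there are $g\in U^-_{\ge0}$, $a\in I$ and $s>0$ such that $y_a(s)g\varphi$ is $U$-valued but $g\varphi$ is not. By (2.1), $Q_a$ vanishes on $g\varphi$, and $m_a(y_a(s)g\varphi)=1/s$. This contradicts (1).

So $\varphi=N\cdot o$. We show by induction on the length of $w$ that each $\Delta_{w,c}(N)$ is a product of nonzero members of $\mathcal S_c$. Assume this for $w$, and let $ws_a>w$. By Lemma 4.2(3), we only need to exclude $\Delta_{ws_a,a}(N)\equiv0$.

The columns $n_wNv_c/\Delta_{w,c}(N)$ of $N'=[n_wN]$ are moderate and holomorphic outside $\overline\Gamma_c$. If $\Delta_{ws_a,a}(N)\equiv0$, then $m_a(N')=0$. By (2.8), $N'v_a$ is then holomorphic on $\mathbb C^*$. Hence it is rational, a contradiction.

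(3) Suppose that $\psi$ is irrational. Then (2) applies to every $x_i(t)\psi$. If $i\in I$, we get $m_i(\psi)+t\in\mathcal S_i$ for all real $t$, which is impossible.

If $i=0$, choose $w$ and $a$ with $w\alpha_a=\theta$. Then $ws_a>w$, and $n_wx_0(t)n_w^{-1}=y_a(ctz)$ for some real $c\ne0$. By (2) and Lemma 4.2(3), $S_t=m_a(n_wx_0(t)\psi)$ is a nonzero member of $\mathcal S_a$. By (2.1),
$$\frac1{\varepsilon_azS_t}=\frac1{\varepsilon_azS_0}+\varepsilon_act .$$
This function cannot belong to $\mathcal S_a$ for all real $t$. ∎

## 5. Infinite factorisations and the moment problem

We write $F\sim\Phi$ if $F$ has the asymptotic expansion $\Phi$ as $z\to\infty$ in every sector $\delta<|\arg z|<\pi-\delta$. The following theorem is our main result. For $G=SL_2$, it is Stieltjes' theorem.

**Theorem 5.1.** *For a real $U_J$-valued formal series $\Phi=1+O(z^{-1})$, the following conditions are equivalent:*

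- *(a) $\Phi$ has a continued fraction, and all its coefficients $t_m$ are positive;*
- *(b) $N_J\sim\Phi$ for some $N\in\mathcal S(U)$ whose generating measures all have infinite support.*

*In particular, condition (a) depends only on $J$, and not on the choice of $\lambda$ or of the reduced word.*

We need one lemma for each implication.

**Lemma 5.2.** *Assume (a). Every subsequence of the convergents $[X_n]$ has a further subsequence that converges on $\Omega$ to a function $N$ as in (b).*

*Proof.* By Lemma 4.2(4), we may assume that $X_n\cdot o\to\varphi\in\mathcal C$. We first treat the case where $\varphi=N\cdot o$ is $U$-valued.

*Step 1: $N_J\sim\Phi$.* Let $a\in J$ and $g\in U^-_{\ge0}$. The function $m_a(gX_n)\in\mathcal S_a$ vanishes at $\infty$ and depends only on $[X_n]_J$. So each moment $\mu_p$ of its measure is eventually independent of $n$. The remainder after $p$ terms of its expansion is at most $\mu_p/(|z|^p|\mathrm{Im}\,z|)$. This bound passes to the limit. Formula (4.1) then gives the expansions of the columns $Nv_a$, $a\in J$, and hence that of $N_J$.

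*Step 2: a finite support forces a linear relation.* Suppose that $m_a(N)$ is rational. Take a simple path $c_0,\dots,c_h=a$ in the Dynkin diagram with $c_0\in J$. Send $e_{c_j}$ to the matrix unit $E_{j+1,j}$, with indices from $0$ to $h+1$, and send the other generators to $0$. The Serre relations hold, so this defines a homomorphism $\pi$ from $U$ to the lower unitriangular matrices. Column $0$ of $\pi(N)$ depends only on $N_J$.

For a row $p=(p_0,\dots,p_{h+1})$ of real polynomials, put $(R_0,\dots,R_{h+1})=p\,\pi(N)$. Then $R_{h+1}=p_{h+1}$. By (2.8), for $j\le h$,
$$R_j\text{ is holomorphic outside }\overline\Gamma_{c_j},\qquad R_j-m_{c_j}R_{j+1}\text{ is holomorphic on }\Gamma_{c_j}.\tag{5.1}$$
Since $m_a$ is rational, we can choose $p_{h+1}\ne0$ and $p_h$ with $R_h=0$.

If $R_{j+1}=0$, then $R_j$ is moderate and holomorphic on $\mathbb C^*$, so it is a Laurent polynomial. After multiplying $p$ by a power of $z$ and adjusting $p_j$, we get $R_j=0$. Repeating this, we reach $R_0=0$ with $p_{h+1}\ne0$.

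*Step 3: the relation is impossible.* We use Nikishin's method of counting zeros [16]. Keep $p$, and let $D$ bound the degrees of its entries. Put $Z_j=(h+2-j)(D+1)$. Now form the functions $R_j$ from a convergent $[X_n]$ with $n\ge Z_0$. They are rational, satisfy (5.1), and are $O(z^D)$. Steps 1 and 2 give $R_0=O(z^{D-Z_0})$. By Theorem 3.1, each measure of $[X_n]$ has at least $Z_0$ atoms.

We claim that $R_j$ has at least $Z_j$ distinct zeros in $\Gamma_{c_{j-1}}$, for $1\le j\le h+1$. Put $q_0=1$. For $j\ge1$, inductively let $q_j$ be the monic polynomial vanishing at $Z_j$ such zeros. Then $q_j$ has constant sign on $\Gamma_{c_j}$, and $R_j/q_j=O(z^{D-Z_j})$.

By the residue theorem and (5.1),
$$\sum_\zeta \zeta^\nu\,\frac{R_{j+1}(\zeta)}{q_j(\zeta)}\ \mathrm{Res}_\zeta\, m_{c_j}=0,\qquad 0\le\nu<Z_{j+1},$$
where $\zeta$ runs over the poles of $m_{c_j}$. The residues all have the same sign. So $R_{j+1}$ either vanishes at every $\zeta$ or changes sign at least $Z_{j+1}$ times on $\Gamma_{c_j}$. This proves the claim.

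In particular, $p_{h+1}$ has at least $D+1$ zeros, a contradiction. Hence $N$ is as in (b).

*Step 4: the general case.* Choose $g\in U^-_{\ge0}$ such that $g\varphi$ is $U$-valued. Moving $g$ to the right with (4.2) shows that $g\varphi$ is a limit of convergents of another positive continued fraction. By Steps 1–3 and Lemma 4.3(1), $g\varphi$ is irrational. Then $\varphi$ is irrational too, so it is $U$-valued by Lemma 4.3(2). ∎

The next lemma prevents mass from escaping to infinity when $N$ is approximated.

**Lemma 5.3.** *Let $N\in\mathcal S(U)$ with $N_J\sim\Phi$, and let $M\ge1$. There are Nikishin functions $N_n$ of finitely supported positive systems such that $N_n\to N$ on $\Omega$, and the coefficients of $z^{-1},\dots,z^{-2M}$ in $(N_n)_J$ converge to those of $\Phi$.*

*Proof.* For $R>0$, put $q=1+z^2/R^2$ and $\widetilde A=q^{-M\lambda}Aq^{M\lambda}$. This conjugation changes only the factor $A_J$. If $A$ is $U_J$-valued and holomorphic at $\infty$, with value $1$ there, then
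$$\widetilde A=1+O(z^{-2M-1}).\tag{5.2}$$
Let $A$ be holomorphic near $\pm iR$. By Lemma 2.2, there is a unique $U_J$-valued rational function $C_R(A)$, equal to $1$ at $\infty$ and with poles only at $\pm iR$, such that $C_R(A)\widetilde A$ is holomorphic at $\pm iR$.

By Theorem 4.1, $N$ is a limit of functions $A_n=N_{\sigma^{(n)}}$ with finitely supported positive systems. Checking the definition shows that $C_R(A_n)\widetilde A_n$ is the Nikishin function of the positive system
$$(1+x^2/R^2)^{-M\langle\alpha_a,\lambda\rangle}\,d\sigma_a^{(n)}(x).$$
By (5.2), its $J$-factor agrees with $C_R(A_n)$ up to order $z^{-2M}$. Also, $C_R(A_n)\to C_R(N)$ as $n\to\infty$, and $\widetilde N\to N$ as $R\to\infty$.

By a diagonal argument, it therefore suffices to prove two statements as $R\to\infty$. The first is that $C_R(N)\to1$ locally uniformly in $\mathbb C$. The second is that the first $2M$ coefficients of $C_R(N)$ at $\infty$ tend to those of $\Phi$.

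Choose a $U_J$-valued polynomial $\Psi$ in $z^{-1}$ with $\Psi=\Phi+O(z^{-2M-1})$. In the variable $\zeta=z/R$, the function $C_R(A)$ has a fixed denominator. Its numerator depends polynomially, and independently of $R$, on finitely many Taylor coefficients of $A_J(R\zeta)$ at $\pm i$.

For $A=N$, these Taylor coefficients differ from those of $1$ by $O(R^{-1})$. This proves the first statement. They differ from those of $\Psi(R\zeta)$ by $O(R^{-2M-1})$. So the coefficient of $z^{-j}$ in $C_R(N)-C_R(\Psi)$ is $O(R^{j-2M-1})$.

Finally, $C_R(\Psi)\widetilde\Psi$ is holomorphic outside $0$. It is therefore the factor $\widetilde\Psi_{\rm out}$ of Lemma 2.2 for $K=\{0\}$. Since $\widetilde\Psi\to\Psi$ in a punctured neighbourhood of $0$, this factor tends to $\Psi_{\rm out}=\Psi$. By (5.2), it agrees with $C_R(\Psi)$ up to order $z^{-2M}$. This proves the second statement. ∎

*Proof of Theorem 5.1.* Lemma 5.2 shows that (a) implies (b).

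Assume (b) and fix $p\ge1$. Apply Lemma 5.3 with $2M\ge p\langle\theta,\lambda\rangle$. After adding sufficiently small atoms, the system of $N_n$ lies in $\mathcal A_\beta$, for some $\beta$ depending on $n$ such that $\beta-p\lambda$ is dominant.

By Theorem 3.1, $N_n$ is the Gauss factor of a positive loop whose word begins with $p$ copies of our fixed word. Let $t^{(n)}$ be its first $p\ell$ parameters. Lemma 2.1(3) gives
$$X_p(t^{(n)})\,\mathcal I=N_nz^{-p\lambda}\mathcal I.\tag{5.3}$$
Pass to a subsequence along which each $t_m^{(n)}$ tends to some $t_m\in[0,\infty]$.

Suppose that some $t_m$ is infinite, and take the first such $m$. The curve
$$\psi=\big(x_{i_0}(t_0)\cdots x_{i_{m-1}}(t_{m-1})\big)^{-1}N\cdot o$$
is irrational by Lemma 4.3(1). For every real $s$, the curve $x_{i_m}(s)\psi$ is the limit of the curves
$$x_{i_m}(s+t_m^{(n)})\,x_{i_{m+1}}(t_{m+1}^{(n)})\cdots o ,$$
where the product runs to the end of the $n$-th loop. For large $n$, all these parameters are positive. Hence $x_{i_m}(s)\psi\in\mathcal C$ for all real $s$, which contradicts Lemma 4.3(3).

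So all $t_m$ are finite. The right-hand side of (5.3) depends only on coefficients of $(N_n)_J$ that converge to those of $\Phi$. In the limit, $X_p(t)\mathcal I=\Phi z^{-p\lambda}\mathcal I$. This coset lies in a cell of length $p\ell$, so no $t_m$ vanishes. By Lemma 2.1, the parameters found for different $p$ are compatible. This proves (a). ∎

We also obtain convergence theorems of Carleman and Markov type.

**Corollary 5.4.** *Let $\Phi=\sum_p\Phi_pz^{-p}$ satisfy the conditions of Theorem 5.1, with $\|\Phi_p\|\le C^p(2p)!$. Then $N_J$ is uniquely determined by $\Phi$, and $[X_n]_J\to N_J$ on $\Omega$.*

*In particular, let $\sigma$ be a positive system with infinite compact supports. Then $(N_\sigma)_J$ has a continued fraction with positive coefficients, and the fraction converges to $(N_\sigma)_J$ on $\Omega$.*

*Proof.* Bounds of this form are preserved by sums, products, and division by series with nonzero constant term. So, for $a\in J$, the moments of the measure of $m_a(gN)$ satisfy Carleman's condition $\sum\mu_p^{-1/(2p)}=\infty$. They therefore determine that measure [1]. By (4.1), $N_J$ is determined, and Lemma 5.2 gives the convergence. For the last statement, note that $N_\sigma$ belongs to $\mathcal S(U)$ and is holomorphic at $\infty$. ∎

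## 6. Case study: abelian unipotent radicals

### 6.1. Hessenberg recurrence matrices

Take $G=SL_{r+1}$, $\varepsilon_r=1$ and $b_j=r-j$. Then $x_0$ is as in the introduction. For $\lambda=(1,\dots,1,-r)$ we have $J=\{r\}$ and $w_\lambda=(s_0s_1\cdots s_r)^r$. By (2.8), the last column of $N_\sigma$ consists of the classical Nikishin integrals
$$(N_\sigma)_{j,r+1}=\int\frac{d\sigma_r(x_r)\cdots d\sigma_j(x_j)}{(z+x_r)(x_r+x_{r-1})\cdots(x_{j+1}+x_j)} .$$

Given positive $t_m$, put $a_m=1/(t_m\cdots t_{m+r})$. Every positive sequence $(a_m)$ arises exactly once with $t_0=\dots=t_{r-1}=1$. By [4, Thm. 4.1], the factorisation $\mathrm L_1\cdots\mathrm L_r\mathrm U$ with nontrivial entries $a_m$ corresponds to series $g_m(y)$, with constant term $1$, such that
$$g_0=1,\qquad g_{m+1}-g_m=a_m\,y\,g_{m+r+1}.$$
The series $g_1,\dots,g_r$ generate the moments of the orthogonality functionals.

The series $h_m=g_m(-1/z)/(t_0\cdots t_{m-1})$ satisfy $h_m=t_mh_{m+1}+z^{-1}h_{m+r+1}$. For $m$ divisible by $r+1$, put $u_m=(h_{m+1}/z,\dots,h_{m+r}/z,h_m)^\top$. Then
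$$u_m=z^{-1}x_0(t_m)\,x_1(t_{m+1})\cdots x_r(t_{m+r})\,u_{m+r+1}.$$
By Lemma 2.1(3), $u_0$ is the last column of the series $\Phi$ in (2.7).

Consider now normalised functionals $\mathsf v_1,\dots,\mathsf v_r$. The factorisation of [4] exists and is positive for them exactly when Theorem 5.1(b) holds for
$$\Phi_{j,r+1}=\sum_{n\ge0}(-1)^n\,\mathsf v_j[x^n]\,z^{-n-1},\qquad 1\le j\le r .$$

### 6.2. Symplectic, orthogonal and exceptional fractions

Let $J=\{a\}$, where $\alpha_a$ has coefficient $1$ in $\theta$, and take $\varepsilon_a=1$. Then $U_J$ is abelian. Let $N'$ be the Nikishin function obtained by replacing $\sigma_a$ with $0$. By (2.8), the function $\log(N_\sigma)_J-\hat\sigma_a\,\mathrm{Ad}(N')e_a$ is holomorphic on $\Gamma_a$. Hence
$$\log(N_\sigma)_J=\int\mathrm{Ad}\big(N'(-x)\big)e_a\ \frac{d\sigma_a(x)}{x+z}.$$
In these cases, Theorem 5.1 therefore concerns the ordinary moments of a vector or matrix of measures. The density $\mathrm{Ad}(N'(-x))e_a$ has the following form.

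| Group and node | Values of $\log\Phi$ | Density |
|---|---|---|
| $SL_{p+q}$, node $p$ | $p\times q$ matrices | rank one |
| $Sp_{2r}$, long node | symmetric $r\times r$ matrices | rank one |
| $Spin_{2r}$, spin node | skew-symmetric $r\times r$ matrices | rank two |
| $Spin_n$, first node | vectors of length $n-2$ | isotropic |
| $E_6$ and $E_7$ | vectors of length $16$ and $27$ | in the highest weight orbit |

In each case, every positive system with infinite compact supports has a convergent continued fraction with positive scalar coefficients. Conversely, every positive sequence of coefficients comes from a limit of such systems.
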